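# Sharp communication thresholds for α-sequential Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sen proved that α-sequential Monte Carlo converges uniformly in time at the Monte Carlo rate if the mixing constant of the connectivity matrix is below $\kappa_g^{-2}$, where $\kappa_g^{-1}\le g_t\le\kappa_g$ bounds the potentials. We replace this by the optimal condition $\lambda\le\kappa_g^{-1}$. We then determine, model by model, the best time-uniform error attainable when each particle communicates with $d$ particles. There are three regimes, separated by a Kullback–Leibler rate and a Rényi rate: no convergence, convergence at an explicit slower rate, and convergence at the Monte Carlo rate. The lower bounds cover all adaptive schemes. The optimal exponents are attained by random connections and by a single fixed matrix.

## 1. Setting and results

### 1.1 The algorithm

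A model consists of an initial law $\pi_0$, Markov kernels $K_t$ and potentials $g_t>0$. Its predictive distributions satisfy $\pi_{t+1}(f)=\pi_t(g_tK_{t+1}f)/\pi_t(g_t)$. Throughout, we assume that for some $\delta>1$ and $\epsilon\ge1$,

$$g_t(x)\le\delta g_t(y),\qquad K_t(x,\cdot)\le\epsilon K_t(y,\cdot)\qquad\text{for all }t,x,y.\tag{M}$$

Assumption 1 of Sen [1] implies (M) with $\delta=\kappa_g^2$ and $\epsilon=\kappa_K^2$. A model is *homogeneous* if $K_t=K$ and $g_t=g$ for all $t$.

The α-SMC algorithm [2] starts with $N\ge2$ independent particles $X_0^i\sim\pi_0$ and weights $W_0^i=1$. At time $t$ it selects a doubly stochastic matrix $\alpha_t$, and sets

$$W_{t+1}^i=\sum_j\alpha_t^{ij}W_t^jg_t(X_t^j),\qquad X_{t+1}^i\sim\frac1{W_{t+1}^i}\sum_j\alpha_t^{ij}W_t^jg_t(X_t^j)K_{t+1}(X_t^j,\cdot).$$

The draws are conditionally independent. Put $\bar W_t=W_t/\sum_jW_t^j$ and $\hat\pi_t(f)=\sum_i\bar W_t^if(X_t^i)$. We study the time-uniform mean square error

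$$\mathcal E_N=\sup_{t\ge0}\ \sup_{|f|\le1}E\big[(\hat\pi_t(f)-\pi_t(f))^2\big].$$

A *scheme* is any rule for selecting the matrices. It may use the entire past and additional randomness. It has *degree $d$* if every column of every $\alpha_t$ has at most $d$ nonzero entries.

Let $J$ be the matrix with all entries $1/N$. The mixing constant of $\alpha$ is $\lambda(\alpha)=\|\alpha-J\|_{2\to2}$. For a probability vector $v$,

$$\|\alpha v\|_2^2\le\lambda(\alpha)^2\|v\|_2^2+1/N.\tag{1}$$

### 1.2 Previous results

Whiteley, Lee and Heine [2] asked how far interaction can be reduced while keeping stability. They proved $\mathcal E_N=O(1/N)$ when the effective sample size is kept above a fixed fraction of $N$. Their adaptive schemes enforce this with no a priori bound on the degree. Heine and Whiteley [3] showed that local exchange can fail to achieve this rate. Heine, Whiteley and Cemgil [4] obtained $O(N^{-1}\log N)$ with order $\log N$ rounds of pairwise communication per time step.

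To my knowledge, the best result for bounded degree is Sen's [1, Theorem 1]: a fixed matrix with $\lambda(\alpha)<\kappa_g^{-2}$ gives $\mathcal E_N=O(1/N)$. By (1), this condition requires $d\ge\kappa_g^4$ for large $N$. Sen also conjectured that bounded degree suffices for randomized connections.

### 1.3 New results

Set $\omega=1/(\delta\epsilon^2)$ and $\beta=\delta-\omega(\delta-1)$, so that $1\le\beta<\delta$.

**Theorem 1 (optimal spectral condition).**

(a) If the $\alpha_t$ are deterministic, $\lambda(\alpha_t)\le\lambda$ and $\beta\lambda^2<1$, then $\mathcal E_N\le C(\delta,\epsilon,\lambda)/N$. In particular, under Sen's assumption, $\lambda\le\kappa_g^{-1}$ suffices.

(b) Let $\kappa_g>1$ and $\kappa_g^{-1}<\lambda<1$. There are a two-state model satisfying Sen's assumption with this $\kappa_g$, and constants $a<1$ and $c>0$, such that the matrix $\lambda I+(1-\lambda)J$, whose mixing constant is $\lambda$, gives $\mathcal E_N\ge cN^{-a}$.

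For the results on degree, run the Markov chain with kernels $K_u$ from $X_s\sim\pi_s$, and define

$$L_{s,t}=\prod_{u=s}^{t-1}\frac{g_u(X_u)}{\pi_u(g_u)},\qquad m_p(s,t)=EL_{s,t}^p,\qquad D_p(s,t)=\frac{\log m_p(s,t)}{p-1},$$

with $D_1(s,t)=E[L_{s,t}\log L_{s,t}]$. Thus $D_p(s,t)$ is the Rényi divergence between the laws of the hidden path after and before the observations at times $s,\dots,t-1$. Its upper rate is

$$R(p)=\limsup_{k\to\infty}\frac1k\sup_sD_p(s,s+k),\qquad p>0.$$

This is a nondecreasing function of $p$. For homogeneous models and $p\ne1$, it equals $(p-1)^{-1}\log(\rho_p/\rho_1^p)$, where $\rho_p$ is the spectral radius of $f\mapsto g^pKf$.

Fix $d\ge2$. We use two schemes with exactly $d$ nonzero entries in each row and column.

- **Random scheme.** Take any doubly stochastic matrix with entries in $\{0,1/d\}$, and conjugate it at each step by a fresh uniform permutation. This includes Sen's randomized scheme.
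- **Fixed scheme.** Take $(d+1)$-regular graphs on $n\to\infty$ vertices, with girth tending to infinity, whose random walk matrices have mixing constants at most some $\lambda_0<1$. Index the particles by the $N=(d+1)n$ directed edges. Set $\alpha^{ef}=1/d$ if $e$ starts where $f$ ends and is not its reversal, and $\alpha^{ef}=0$ otherwise.

Such graphs exist for all large even $n$. Indeed, the mixing constant of a random $(d+1)$-regular graph is at most $2\sqrt d/(d+1)+o(1)$ with probability tending to one [5]. Its girth exceeds any fixed number with probability tending to a positive limit [6].

**Theorem 2 (optimal degree).** For every model satisfying (M):

(a) If $\log d>R(2)$, the random and fixed schemes have $\mathcal E_N\le C/N$.

(b) If $R(1)<\log d\le R(2)$, there is a unique $p_*\in(1,2]$ with $R(p_*)=\log d$. The random and fixed schemes have $\mathcal E_N\le N^{1-p_*+o(1)}$. Every scheme of degree $d$ has $\mathcal E_N\ge N^{1-p_*-o(1)}$.

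(c) If $\log d<R(1)$, there is $c>0$ such that $\mathcal E_N\ge c$ for every $N$ and every scheme of degree $d$.

**Theorem 3 (exact orders).** In case (b), suppose the model is homogeneous. Put $r_N=N^{1-p_*}$ if $p_*<2$, and $r_N=N^{-1}\log N$ if $p_*=2$. Every scheme of degree $d$ has $\mathcal E_N\ge cr_N$, and the random scheme has $\mathcal E_N\le Cr_N$.

**Corollary 4.** If $d\ge\kappa_g^2$, the random and fixed schemes have $\mathcal E_N=O(1/N)$ for every model satisfying Sen's assumption. If $d<\kappa_g^2$, there is such a model for which no scheme of degree $d$ has $\mathcal E_N\to0$.

For example, let $K(x,\cdot)=\pi_0$, and let $g$ equal $100$ on a set of probability $1/10$ and $1$ elsewhere. Then $e^{R(1)}\approx6.27$ and $e^{R(2)}\approx8.42$. Time-uniform convergence is impossible for $d\le6$, is slower than the Monte Carlo rate for $d=7,8$, and attains that rate for $d\ge9$. Sen's condition requires $d\ge10^4$.

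**Methods and credit.** The thresholds are analogues of those for multiplicative cascades [7] and polymers on trees [8], and the fractional moment argument in Section 5 comes from that literature. The role of $R(1)$ parallels the sample size threshold for importance sampling [9]. Section 4.1 uses the two-replica expansion of [10, 3].

Sen's proof controls the weights along every trajectory. We control their moments instead, which requires handling the random normalization over unbounded times. Proposition 9 does this for upper bounds, and Lemma 7 does it for lower bounds.

## 2. Preliminaries

Constants $c,C>0$ and $\theta\in(0,1)$ may change between occurrences. They never depend on $N$ or on time indices, and in lower bounds they do not depend on the scheme. We write $a\asymp b$ for $cb\le a\le Cb$.

### 2.1 The model

Rescaling the potentials does not change $\hat\pi_t$, so assume $\pi_t(g_t)=1$. Then $\delta^{-1}\le g_t\le\delta$. Define

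$$Q^{(p)}_{t+1}f=g_t^pK_{t+1}f,\qquad Q^{(p)}_{s,t}=Q^{(p)}_{s+1}\cdots Q^{(p)}_t,$$

and omit the superscript when $p=1$. By (M), any two values of $Q^{(p)}_{s,t}1$ have ratio at most $\delta^p\epsilon$. Hence

$$Q^{(p)}_{s,t}1(x)\asymp m_p(s,t).\tag{2}$$

Given a horizon $T$, let $h_t=Q_{t,T}1$ and $B=\delta\epsilon$. Any two values of $h_t$ have ratio at most $B$, and $\pi_t(h_t)=1$. So $B^{-1}\le h_t\le B$. Define Markov kernels

$$P_tf=Q_t(h_tf)/h_{t-1}=K_t(h_tf)/K_th_t.$$

For $t\ge1$, $\pi_t$ is a mixture of the measures $K_t(y,\cdot)$, so $K_t(x,\cdot)\ge\pi_t/\epsilon$. Consequently

$$K_t(x,\cdot),\ P_t(x,\cdot)\ge\omega\pi_t,\qquad K_tg_t,\ P_tg_t\le\beta.\tag{3}$$

The second pair of bounds follows by applying the first to $\delta-g_t\ge0$. Note also that $P_t$ contracts oscillations by the factor $1-\omega$.

**Lemma 5.**

(a) $R(2)\le\log\beta$, and $|D_p(s,T)-D_1(s,T)|\le C|p-1|(T-s)$.

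(b) For $p>1$ and all $k$, $\sup_sm_p(s,s+k)\ge ce^{k(p-1)R(p)}$.

(c) For homogeneous models, $\prod_{u=s}^{s+k-1}\pi_u(g)\asymp\rho_1^k$ and $m_p(s,s+k)\asymp(\rho_p/\rho_1^p)^k$.

*Proof.* (a) Let $\tilde E$ denote expectation under the law with density $L=L_{s,T}$. Under this law the chain has kernels $P_t$. By (3), $m_2(s,T)=\tilde EL\le\delta\beta^{T-s}$.

Each Doob martingale increment of $\log L=\sum_t\log g_t(X_t)$ has conditional range at most $\omega^{-1}\log\delta$. Jensen's inequality and Hoeffding's lemma give

$$0\le\log\tilde EL^{p-1}-(p-1)\tilde E\log L\le C(p-1)^2(T-s).$$

Divide by $|p-1|$.

(b) The sequence $\sup_{s,x}Q^{(p)}_{s,s+k}1(x)$ is submultiplicative. Apply Fekete's lemma and (2).

(c) For the unscaled potential $g$, put $z_k=\sup_x(g^pK)^k1(x)$. By (M), $(g^pK)^k1\asymp z_k$, so $cz_kz_l\le z_{k+l}\le z_kz_l$. Fekete's lemma, in both directions, gives $z_k\asymp\rho_p^k$. Both claims follow, since the product in (c) equals $\pi_s((gK)^k1)$. ∎

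### 2.2 The particle system

Let $\mathcal F_t$ be the history up to the sampling of $X_t$. Let $\mathcal G_t$ also include the selection of $\alpha_t$. Write $E_s=E[\,\cdot\mid\mathcal F_s]$.

The following reduction is standard; compare [1, 2].

**Lemma 6.** Every scheme satisfies $\mathcal E_N\le C\sup_tE\|\bar W_t\|_2^2$.

*Proof.* Fix $T$ and $|f|\le1$, and let $\Phi_t(\mu)=\mu(Q_{t,T}f)/\mu(h_t)$. Put $\eta_0=\pi_0$ and $\eta_t=E[\hat\pi_t\mid\mathcal G_{t-1}]$. Since columns sum to one, $\eta_t$ is proportional to $\hat\pi_{t-1}Q_t$. Thus $\Phi_t(\eta_t)=\Phi_{t-1}(\hat\pi_{t-1})$, and

$$\hat\pi_T(f)-\pi_T(f)=\sum_{t=0}^T\big(\Phi_t(\hat\pi_t)-\Phi_t(\eta_t)\big)=\sum_{t=0}^T\frac{(\hat\pi_t-\eta_t)(f_t)}{\hat\pi_t(h_t)},$$

where $f_t=h_t\,(P_{t+1}\cdots P_Tf-\Phi_t(\eta_t))$. We have $|f_t|\le2B(1-\omega)^{T-t}$. By conditional independence, term $t$ has $L^2$ norm at most $2B^2(1-\omega)^{T-t}(E\|\bar W_t\|_2^2)^{1/2}$. Sum over $t$. ∎

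On a time window $[s,T]$ we normalize only at the start:

$$w_t=\frac{W_t}{\sum_jW_s^j},\qquad v_t^j=w_t^jg_t(X_t^j),\qquad S_t=\sum_iw_t^i.$$

Thus $w_s=\bar W_s$, $w_{t+1}=\alpha_tv_t$ and $S_{t+1}=S_t\hat\pi_t(g_t)\le\delta S_t$.

Write $\langle F\rangle_t=\sum_iF(w_t^i,X_t^i)$. If $F(w,x)=w\psi(w,x)$, the sampling rule gives

$$E[\langle F\rangle_{t+1}\mid\mathcal G_t]=\sum_{i,j}\alpha_t^{ij}v_t^j\int\psi(w_{t+1}^i,y)K_{t+1}(X_t^j,dy).\tag{4}$$

In particular, $M_t=\sum_iw_t^ih_t(X_t^i)$ is a martingale, with $S_t/B\le M_t\le BS_t$ and $M_T=S_T$. Its increments $\Delta_t=M_t-M_{t-1}$ are centred given $\mathcal G_{t-1}$, and

$$E[\Delta_t^2\mid\mathcal G_{t-1}]=S_t^2\operatorname{Var}(\hat\pi_t(h_t)\mid\mathcal G_{t-1})\le B^2\|w_t\|_2^2.\tag{5}$$

Let $\tau$ be the first $t\in[s,T]$ with $|M_t/M_s-1|>1/2$, and let $\tau=\infty$ if there is none. For $t\in[s,T]$,

$$S_t\ge\frac1{2B^2}\ \text{ if }t<\tau,\qquad S_t\le2\delta B^2\ \text{ if }t\le\tau.\tag{6}$$

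**Lemma 7.** Every scheme satisfies $P(\tau\le T)\le C(T-s)\mathcal E_N$.

*Proof.* Chebyshev's inequality for the stopped martingale, with (5) and (6), gives

$$P(\tau\le T)\le4B^2\sum_{t=s+1}^TE[\Delta_t^2;\tau\ge t]\le C\sum_{t=s+1}^TE\operatorname{Var}(\hat\pi_t(h_t)\mid\mathcal G_{t-1}).$$

Each term of the last sum is at most $E(\hat\pi_t(h_t)-\pi_t(h_t))^2\le B^2\mathcal E_N$. ∎

### 2.3 Comparison with a tree

The following operator splits a reweighted particle into $d$ equal parts:

$$\mathcal T_tF(w,x)=d\int F(wg_t(x)/d,y)K_{t+1}(x,dy).$$

Put $\mathcal T_{t,u}=\mathcal T_t\cdots\mathcal T_{u-1}$. Then $\mathcal T_t[w^pf]=w^pd^{1-p}Q^{(p)}_{t+1}f$. By (2),

$$\mathcal T_{t,u}[w^p]\le C\theta^{u-t}w^p\qquad\text{if }p>1\text{ and }R(p)<\log d.\tag{7}$$

**Lemma 8.**

(a) Suppose $F$ is convex in $w$ and $F(0,\cdot)=0$. Every scheme of degree $d$ satisfies $E_t\langle F\rangle_{t+1}\ge\langle\mathcal T_tF\rangle_t$. The inequality reverses if "convex" is replaced by "concave".

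(b) Suppose $F=w\psi$, where $\psi\ge0$ is nondecreasing and concave in $w$. If $\alpha_t$ has entries in $\{0,1/d\}$, then $E_t\langle F\rangle_{t+1}\le\langle\mathcal T_tF\rangle_t+E_t\Xi_t$, where

$$\Xi_t=\sum_{i,j}\alpha_t^{ij}v_t^j\int\psi\Big(\sum_{l\ne j}\alpha_t^{il}v_t^l,\ y\Big)K_{t+1}(X_t^j,dy).$$

For the random scheme, $E_t\Xi_t\le S_{t+1}\sup_y\psi(S_{t+1}/N,y)$.

*Proof.* (a) In the convex case $F/w$ is nondecreasing, and $w_{t+1}^i\ge\alpha_t^{ij}v_t^j$. So (4) is at least

$$\sum_j\int\sum_iF(\alpha_t^{ij}v_t^j,y)K_{t+1}(X_t^j,dy).$$

By Jensen's inequality the inner sum is at least $dF(v_t^j/d,y)$. Both steps reverse in the concave case.

(b) The first claim follows from (4), because $\psi$ is subadditive in $w$.

The matrix $\alpha_t^\top\alpha_t$ is doubly stochastic with diagonal entries $1/d$. In the random scheme, each of its off-diagonal entries therefore has mean $(1-1/d)/(N-1)\le1/N$. For each $j$,

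$$E_t\sum_i\alpha_t^{ij}\sum_{l\ne j}\alpha_t^{il}v_t^l\le S_{t+1}/N.$$

Apply Jensen's inequality to the average $E_t\sum_i\alpha_t^{ij}(\cdot)$, and use $\sum_jv_t^j=S_{t+1}$. ∎

## 3. From bounded windows to all times

The constants $b_k$ and $N_k$ in the next result may grow arbitrarily fast. This is what makes its hypothesis easy to verify.

**Proposition 9.** Let $1<p\le2$. Suppose there are nonnegative constants $a_k,b_k,N_k$, with $\sum_ka_k<\infty$, such that for all $s$, all $k\ge1$ and all $N\ge N_k$,

$$E_s\|w_{s+k}\|_p^p\le a_k\|w_s\|_p^p+b_kN^{1-p}.\tag{H}$$

Then, for all $t\ge s$,

$$E_s\|\bar W_t\|_p^p\le C\theta^{t-s}\|\bar W_s\|_p^p+CN^{1-p}.\tag{8}$$

Consequently $\sup_tE\|\bar W_t\|_p^p\le CN^{1-p}$ and $\mathcal E_N\le CN^{1-p}$.

*Proof.* Put $V_t=\|\bar W_t\|_p^p\le1$, $T=s+k$ and $Y=M_T/M_s$.

The von Bahr–Esseen inequality [11] states that $E|\sum\Delta_t|^p\le2\sum E|\Delta_t|^p$ for martingale differences and $1\le p\le2$. By (5),

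$$E[|\Delta_t|^p\mid\mathcal G_{t-1}]\le B^p\|w_t\|_2^p\le B^p\|w_t\|_p^p.$$

So for $N$ large in terms of $k$,

$$E_s|Y-1|^p\le AV_s+b_k'N^{1-p}\le A+1,\tag{9}$$

where $A=1+2B^{2p}\sum_ja_j$ does not depend on $k$.

We bound the lower tail of $Y$ in two ways. Markov's inequality gives

$$P(Y<1/2\mid\mathcal F_s)\le4AV_s+4b'_kN^{1-p}.$$

Also, $E_sY=1$, so Hölder's inequality gives

$$1/2\le E_s[Y;Y\ge1/2]\le(E_sY^p)^{1/p}P(Y\ge1/2\mid\mathcal F_s)^{1-1/p}.$$

With (9), this yields $P(Y<1/2\mid\mathcal F_s)\le1-c_0$, where $c_0\in(0,1/2]$ does not depend on $k$.

Set $\eta=1/(8A)$. Use the first bound when $V_s<\eta$ and the second otherwise. In both cases,

$$\eta\,P(Y<1/2\mid\mathcal F_s)\le(1-c_0)(V_s\wedge\eta)+4b_k'N^{1-p}.$$

On $\{Y\ge1/2\}$ we have $S_T\ge1/(2B)$, so $V_T\le4B^2\|w_T\|_p^p$. Using (H) and $V_s\le(V_s\wedge\eta)/\eta$, we obtain

$$E_s[V_{s+k}\wedge\eta]\le\Big(1-c_0+\frac{4B^2a_k}\eta\Big)(V_s\wedge\eta)+b_k''N^{1-p}.$$

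Now fix $k$ with $4B^2a_k/\eta\le c_0/2$, and iterate. Since $\eta V_t\le V_t\wedge\eta\le V_t$, this proves (8) for large $N$ when $k$ divides $t-s$.

Doubly stochastic matrices contract $\ell^p$, so $V_{t+1}\le\delta^pV_t$. This handles the remaining times. The finitely many remaining values of $N$ are absorbed into $C$.

The last assertions follow from $V_0=N^{1-p}$, the inequality $\|\bar W_t\|_2^2\le V_t$, and Lemma 6. ∎

## 4. Upper bounds

### 4.1 Proof of Theorem 1(a)

We verify (H) with $p=2$. Let $T=s+k$. For a function $\varphi$ of two states, put $\mathsf D\varphi(x,y)=\varphi(x,x)$. The sampling rule gives

$$E_t\big[w_{t+1}^iw_{t+1}^j\varphi(X_{t+1}^i,X_{t+1}^j)\big]=\sum_{l,m}\alpha_t^{il}\alpha_t^{jm}w_t^lw_t^m\,\big(Q_{t+1}^{\otimes2}\mathsf D^{1\{i=j\}}\varphi\big)(X_t^l,X_t^m).$$

For $i\ne j$ this is conditional independence. For $i=j$, expand the extra factor $w_{t+1}^i$ using $Q_{t+1}1=g_t$. Iterating,

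$$E_s\|w_T\|_2^2=\sum_{\mathbf i,\mathbf j:\ i_T=j_T}w_s^{i_s}w_s^{j_s}\prod_{u=s}^{T-1}\alpha_u^{i_{u+1}i_u}\alpha_u^{j_{u+1}j_u}\ \Gamma_{\mathbf i,\mathbf j}(X_s^{i_s},X_s^{j_s}).$$

The sum is over pairs of index paths on $[s,T]$, and

$$\Gamma_{\mathbf i,\mathbf j}=Q_{s+1}^{\otimes2}\mathsf D^{e_{s+1}}\cdots Q_T^{\otimes2}\mathsf D^{e_T}1,\qquad e_u=1\{i_u=j_u\}.$$

We have the identities

$$Q_u^{\otimes2}(h_u\otimes g_u)=h_{u-1}\otimes(g_{u-1}K_ug_u),\qquad Q_u^{\otimes2}\mathsf D(h_u\otimes g_u)=(h_{u-1}P_ug_u)\otimes g_{u-1}.$$

By (3), both right sides are at most $\beta\,h_{u-1}\otimes g_{u-1}$.

Let $t$ be the first time after $s$ with $e_t=1$. Since $1\le\delta\,h_T\otimes g_T$, the operators with indices above $t$ map $1$ to a function bounded by $\delta^2B\beta^{T-t}$. The remaining operator is $Q_{s,t}^{\otimes2}\mathsf D$, which has norm at most $B^2$ on bounded functions. Thus $\Gamma_{\mathbf i,\mathbf j}\le C\beta^{T-t}$.

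Write $\alpha_{s,t}=\alpha_{t-1}\cdots\alpha_s$, and let $\mathbf e_i$ be the $i$th coordinate vector. Summing over all pairs of paths that meet at times $t$ and $T$, and applying (1), we get

$$\begin{aligned}E_s\|w_T\|_2^2&\le C\sum_{t=s+1}^T\beta^{T-t}\sum_i(\alpha_{s,t}w_s)_i^2\,\|\alpha_{t,T}\mathbf e_i\|_2^2\\&\le C\sum_{j=1}^k\beta^{k-j}\big(\lambda^{2j}\|w_s\|_2^2+N^{-1}\big)\big(\lambda^{2(k-j)}+N^{-1}\big).\end{aligned}$$

This is (H) with $a_k=C\sum_{j=1}^k\lambda^{2j}(\beta\lambda^2)^{k-j}$, which is summable. All constants depend only on $\delta,\epsilon,\lambda$. ∎

### 4.2 The two sparse schemes

**Proposition 10.** If $1<p\le2$ and $R(p)<\log d$, the random and fixed schemes satisfy (H). Hence they have $\mathcal E_N\le CN^{1-p}$.

*Proof.* Let $T=s+k$. Apply Lemma 8(b) at each time $t$ to $F=\mathcal T_{t+1,T}[w^p]$. By (7),

$$E_s\|w_T\|_p^p\le C\theta^k\|w_s\|_p^p+\sum_{t=s}^{T-1}E_s\Xi_t.\tag{10}$$

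For the random scheme, $E_t\Xi_t\le CS_{t+1}^pN^{1-p}\le C\delta^{pk}N^{1-p}$. This proves (H).

For the fixed scheme, take $N$ so large that the girth exceeds $2k+2$. For each length up to $k$, there is then at most one $\alpha$-path of that length between any two indices. For $s\le t<T$, the $d$ parents at time $t$ of a given particle therefore have disjoint sets of ancestors at each time in $[s,t]$. Their pairs $(w_t^j,X_t^j)$ are independent given $\mathcal F_s$.

This independence, (7) and the concavity of $w^{p-1}$ give

$$E_s\Xi_t\le C\theta^{T-t}\sum_{i,j}\alpha^{ij}E_s[v_t^j]\,(E_sw_{t+1}^i)^{p-1}=C\theta^{T-t}\|E_sw_{t+1}\|_p^p.\tag{11}$$

Iterating the sampling rule gives

$$E_sw_t^i=\sum_j(\alpha^{t-s})^{ij}w_s^j\,Q_{s,t}1(X_s^j)\le B(\alpha^{t-s}w_s)_i.\tag{12}$$

It remains to show that powers of $\alpha$ mix. Let $\Pi$ be the orthogonal projection that averages over directed edges with the same endpoint, and let $\mathsf R$ reverse edges. Then

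$$\alpha=\mathsf R\Big[\Big(1-\frac1d\Big)\Pi+\frac1d(2\Pi-I)\Big].$$

Both $\mathsf R$ and $2\Pi-I$ are orthogonal. So $\alpha^2$ is a convex combination of four contractions, one of which is $\mathsf R\Pi\mathsf R\Pi$, with weight $(1-1/d)^2$. On the range of $\Pi$, the operator $\Pi\mathsf R\Pi$ acts as the random walk on vertices. It follows that

$$\lambda(\alpha^2)\le1-(1-1/d)^2(1-\lambda_0)<1.$$

Hence $\|\alpha^j-J\|_{2\to2}$ decays exponentially in $j$, uniformly in $N$. Since $\|\alpha^j-J\|_{1\to1}\le2$, Riesz–Thorin interpolation gives exponential decay on $\ell^p$. Therefore

$$\|\alpha^jw_s\|_p^p\le C\theta^j\|w_s\|_p^p+CN^{1-p}.$$

Together with (10)–(12), this proves (H) with $a_k=C(k+1)\theta^k$. ∎

## 5. Lower bounds

**Proposition 11.** Let $p>1$ and $\gamma e^{(p-1)R(p)}>1$. If a scheme satisfies $\sum_i(\alpha_t^{ij})^p\ge\gamma$ for all $t,j$, then $\mathcal E_N\ge cN^{1-p}/\log N$.

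*Proof.* Let $A$ be a large constant, chosen below. By Lemma 5(b), there is a window $[s_0,T]$ of length at most $C_A\log N$ on which the numbers $\mu_t=\gamma^{T-t}m_p(t,T)$ satisfy $\mu_{s_0}\ge AN^{p-1}$. Let $s$ maximize $\mu_t$ over $[s_0,T]$, and work on $[s,T]$. Define

$$U_t=\gamma^{T-t}\sum_i(w_t^i)^p\,Q_{t,T}^{(p)}1(X_t^i)\asymp\mu_t\|w_t\|_p^p.$$

By (4) and $w_{t+1}^i\ge\alpha_t^{ij}v_t^j$, this is a submartingale. We have $U_s\ge c\mu_sN^{1-p}$. By (6), the choice of $s$ and $\mu_T=1$, we also have $U_{\tau\wedge T}\le C\mu_s1\{\tau\le T\}+C$. Optional stopping gives

$$cN^{1-p}\le CP(\tau\le T)+CA^{-1}N^{1-p},$$

where $c,C$ do not depend on $A$. For large $A$ we get $P(\tau\le T)\ge c'N^{1-p}$. Apply Lemma 7. ∎

**Proof of Theorem 2.** Part (a) is Proposition 10 with $p=2$.

(b) The function $\phi(p)=(p-1)(R(p)-\log d)$ is finite and convex on $[1,\infty)$, because each $\log m_p$ is convex in $p$. It vanishes at $1$. It is negative just to the right of $1$ by Lemma 5(a), and $\phi(2)\ge0$. So it has a unique zero $p_*\in(1,2]$, is negative on $(1,p_*)$, and is positive beyond $p_*$.

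For the upper bound, apply Proposition 10 with $p\uparrow p_*$. For the lower bound, apply Proposition 11 with $p\downarrow p_*$ and $\gamma=d^{1-p}$. This $\gamma$ is admissible for every scheme of degree $d$, by Jensen's inequality.

(c) By Lemma 5(a), there are $q\in(0,1)$, $\zeta>0$ and windows $[s,T]$ of arbitrarily large length $k$ with $D_q(s,T)\ge k(\log d+\zeta)$. The concave case of Lemma 8(a), with (2), gives

$$ES_T^q\le E\sum_i(w_T^i)^q\le CN^{1-q}d^{(1-q)k}m_q(s,T)\le CN^{1-q}e^{-(1-q)\zeta k}.$$

On the other hand, $\log S_T=\sum_{t=s}^{T-1}\log\hat\pi_t(g_t)$, and

$$E|\log\hat\pi_t(g_t)|\le\delta\,E|\hat\pi_t(g_t)-1|\le\delta^2\mathcal E_N^{1/2}.$$

By Jensen's inequality, $ES_T^q\ge\exp(-qk\delta^2\mathcal E_N^{1/2})$. Letting $k\to\infty$ with $N$ fixed gives $\mathcal E_N^{1/2}\ge(1-q)\zeta/(q\delta^2)$. ∎

**Proof of Theorem 1(b) and Corollary 4.** Let $\delta=\kappa_g^2$. We first show that $R(1)$ can be arbitrarily close to $\log\delta$.

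Fix $1<\sigma<\delta$, and take $q<1$ with $\delta^q>\sigma$. On the state space $\{0,1\}$, let $g=(1,\delta)$, $K(0,1)=\eta\in(0,1)$ and $K(1,1)=1/\sigma$. After dividing $g$ by $\kappa_g$, this model satisfies Sen's assumption.

As $\eta\to0$, the matrix $g^pK$ tends to a triangular matrix with diagonal entries $1$ and $\delta^p/\sigma$. Hence $\rho_q\to\delta^q/\sigma$ and $\rho_1\to\delta/\sigma$. Therefore $R(1)\ge R(q)\to\log\sigma$.

If $\lambda^2\delta>1$, choose $p\in(1,2)$ with $\lambda^p\delta^{p-1}>1$. Then choose a model as above with $\lambda^pe^{(p-1)R(1)}>1$. For $\lambda I+(1-\lambda)J$, Proposition 11 applies with $\gamma=\lambda^p$. This proves Theorem 1(b), with any $a\in(p-1,1)$.

If $d<\delta$, choose the model with $R(1)>\log d$ and apply Theorem 2(c). If $d\ge\delta$, every model has $R(2)\le\log\beta<\log d$, and Theorem 2(a) applies. ∎

## 6. Proof of Theorem 3

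Write $p=p_*$, and fix $q$ with $(1+p)/2<q<p$. Then $R(q)<\log d$.

### 6.1 A drift function

For a horizon $T$, define

$$H_t=d^{(1-p)(T-t)}Q_{t,T}^{(p)}1,\qquad G_t=\sum_{u\ge t}d^{(1-q)(u-t)}Q_{t,u}^{(q)}1.$$

Lemma 5(c) gives $H_t\asymp1$, and (7) gives $1\le G_t\le C$. Moreover,

$$\mathcal T_t[w^pH_{t+1}]=w^pH_t,\qquad\mathcal T_t[w^qG_{t+1}]=w^q(G_t-1).$$

Choose a constant $c_1>0$ such that $c_1G_t\le H_t$ for all $t\le T$ and all $T$. For $z>0$, set

$$\Theta_t(w,x)=\min\{w^pH_t(x),\ c_1z^{p-q}w^qG_t(x)\},\qquad I_z(w)=w1\{w\ge z\}.$$

Positivity of $\mathcal T_t$ gives $\mathcal T_t\Theta_{t+1}\le\min\{w^pH_t,\ c_1z^{p-q}w^q(G_t-1)\}$. When $w\ge z$, the second entry attains the minimum defining $\Theta_t$. Hence

$$\mathcal T_t\Theta_{t+1}\le\Theta_t-c_1z^{p-1}I_z.\tag{13}$$

### 6.2 Lower bound

Consider

$$\Upsilon_t=w^pH_t-\Theta_t=(w^pH_t-c_1z^{p-q}w^qG_t)_+.$$

This function is convex in $w$: it vanishes on an initial interval, and beyond that interval its first two derivatives are positive because $p>q>1$. By (13) and Lemma 8(a), every scheme of degree $d$ satisfies

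$$E_t\langle\Upsilon_{t+1}\rangle_{t+1}\ge\langle\Upsilon_t\rangle_t+c_1z^{p-1}\langle I_z\rangle_t.$$

Work on $[0,T]$ with $z=1/(4B^2N)$. For $t<\tau$, (6) gives $\langle I_z\rangle_t\ge S_t-Nz\ge1/(4B^2)$. Optional stopping yields

$$cN^{1-p}\,T\,P(\tau>T)\le E\|w_{\tau\wedge T}\|_p^p.\tag{14}$$

The right side is bounded by (6). So we can choose $T\le CN^{p-1}$ with $P(\tau>T)\le1/2$. Lemma 7 then gives $\mathcal E_N\ge cN^{1-p}$. This settles $p<2$.

Now let $p=2$, and fix a state $x_0$. The function $g$ has positive variance under $K(x_0,\cdot)$. Otherwise (M) would make it equal to one constant almost surely under every $K(x,\cdot)$, forcing $R(2)=0$.

For $T\ge1$, the conditional law of each $X_T^i$ dominates $K(x_0,\cdot)/\epsilon$. Thus $\operatorname{Var}(\hat\pi_T(g)\mid\mathcal G_{T-1})\ge c\|\bar W_T\|_2^2$, and so $E\|\bar W_T\|_2^2\le C\mathcal E_N$.

For large $N$, choose $T\asymp\log N$ with $T\delta^{2T}\le N$. Since $w_t^i\le\delta^t/N$, we have $\|w_t\|_2^2\le1/T$ for $t\le T$. By (6) and Lemma 7, the right side of (14) is at most

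$$CE\|\bar W_T\|_2^2+P(\tau\le T)/T\le C\mathcal E_N.$$

Using Lemma 7 on the left side as well gives $cT/N\le C(1+T^2/N)\mathcal E_N$. Hence $\mathcal E_N\ge cN^{-1}\log N$. Bounded values of $N$ are covered by the bound $\mathcal E_N\ge c/N$ already proved.

### 6.3 Upper bound

**Step 1: a summed estimate on the tree.** Let $F(w)=w\min(1,w)$. Then $\mathcal T_{t,u}F=w\psi_{t,u}$, where

$$\psi_{t,u}(w,x)=E\big[L_{t,u}\min(1,wd^{t-u}L_{t,u})\mid X_t=x\big]$$

is an expectation for the hidden chain. This function is nonnegative, nondecreasing and concave in $w$. We claim that

$$\sum_{t=0}^u\sup_x\psi_{t,u}(1/N,x)\le Cr_N.\tag{15}$$

Telescoping (13) and letting $T\to\infty$ gives

$$\sum_{k\ge0}\mathcal T_{0,k}I_z\le Cz^{1-p}w^p.$$

If $p<2$, integrate this using $F=\int_0^1I_z\,dz$. If $p=2$, use instead

$$F\le N^{q-2}w^q+\int_{1/N}^1I_z\,dz,$$

and apply (7) to the first term. Evaluating at $w=1/N$ gives $\sum_k\psi_{0,k}(1/N,x_0)\le Cr_N$ in both cases, for any fixed state $x_0$.

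By Lemma 5(c), $L_{t,u}\asymp\rho_1^{t-u}\prod_{l=t}^{u-1}g(X_l)$. Replacing the initial state by $x_0$ changes the first factor by a ratio at most $\delta$, and changes the law of the subsequent path by a density at most $\epsilon$. Hence $\psi_{t,u}(w,x)\le C\psi_{0,u-t}(w,x_0)$, which proves (15).

**Step 2: stopped weights.** Use the random scheme. By Proposition 10, the conclusions of Proposition 9 hold with exponent $q$. Fix $\theta$ valid in both (7) and (8) for this exponent. Choose $k\asymp\log N$ with $\theta^k\le N^{-2}$.

Given $T$, work on $[s,T]$ with $s=\max(0,T-k)$. For $u\in[s,T]$, put $\chi_u=E[\|w_u\|_2^2;\tau\ge u]$.

On $\{\tau\ge u\}$, (6) gives $\|w_u\|_2^2\le C\langle F\rangle_u$. The event $\{\tau\ge t+1\}$ belongs to $\mathcal F_t$, and $S_{t+1}\le C$ on it. Iterate Lemma 8(b) on these events, using $\psi_{t,u}(Cw,x)\le C\psi_{t,u}(w,x)$ for $C\ge1$. This gives

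$$\chi_u\le CE\langle\mathcal T_{s,u}F\rangle_s+C\sum_{t=s+1}^u\sup_x\psi_{t,u}(1/N,x).$$

If $s=0$, the initial weights equal $1/N$, so (15) bounds the first term too. If $s>0$, bound that term using $F\le w^q$, (7) and $E\|\bar W_s\|_q^q\le CN^{1-q}$. In either case,

$$\chi_u\le Cr_N+C\theta^{u-s}N^{1-q}1\{s>0\}.\tag{16}$$

In particular, $E[\|\bar W_T\|_2^2;\tau>T]\le C\chi_T\le Cr_N$.

**Step 3: the exit event.** On $\{\tau\le T\}$ we have $\sum_{u=s+1}^T|\Delta_u|1\{\tau\ge u\}\ge1/(2B)$. By Cauchy–Schwarz,

$$1\{\tau\le T\}\le C\sum_{u=s+1}^T(T-u+1)^2\Delta_u^2\,1\{\tau\ge u\}.$$

Multiply by $\|\bar W_T\|_2^2\le\|\bar W_T\|_q^q$, and condition term $u$ on $\mathcal F_u$. Applying (8), (5) and (16) in turn gives

$$\begin{aligned}E[\|\bar W_T\|_2^2;\tau\le T]&\le C\sum_{u=s+1}^T(T-u+1)^2\chi_u\big(\theta^{T-u}+N^{1-q}\big)\\&\le Cr_N\big(1+k^3N^{1-q}\big)+Ck^3\big(\theta^k+N^{2-2q}\big).\end{aligned}$$

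This is at most $Cr_N$, because $2q-2>p-1$. Thus $\sup_TE\|\bar W_T\|_2^2\le Cr_N$, and Lemma 6 completes the proof. ∎

## 7. Remaining cases

The boundary $\log d=R(1)$ is not treated here. In the intermediate regime, for inhomogeneous models and for the fixed scheme, we determine the exponent but not the exact order. The lower bounds concern one α-SMC step per observation, so they do not apply to algorithms with several communication rounds per step, such as that of [4].
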